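\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}

\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
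\DeclareMathOperator{\re}{Re}

\title{The Rainbow Cycle Theorem with Polynomial Dependence on the List Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each edge of a weighted $N$-vertex graph a list of at most $\ell$ colors, so that no color has total weight more than $\Delta$ at any vertex. Lin proved that average degree $13\Delta\ell2^\ell\log N\log\log N$ forces a cycle whose lists are pairwise disjoint. We replace the exponential dependence on $\ell$ by a polynomial one: average degree $O(\Delta\ell^4\log N\log\log N\cdot\log^2(\ell\log N))$ is enough. The threshold is therefore $\Delta(\log N)^{1+o(1)}$ for all $\ell=(\log N)^{o(1)}$. This range of $\ell$ is optimal, and the previous range was $\ell=o(\log\log N)$.

The proof is spectral. We estimate the trace of a heat kernel from which all terms with a repeated color have been removed. By a separate short argument, we also save a factor of order $\ell$ in Lin's bound with no extra dependence on $N$.
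\end{abstract}

\section{Introduction}

How dense can a properly edge-colored $N$-vertex graph be if each of its cycles repeats a color? Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV07} posed this problem and observed that the hypercube achieves average degree $\log_2N$. After the first upper bound of \cite{DLS13}, Janzer \cite{Jan20} proved $O(\log^4N)$. The exponent was lowered to $2+o(1)$ in \cite{Tom22} and to $2$ in \cite{JS22,KLLT22}. Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ} then proved $O(\log N\log\log N)$. The conjectured answer is $O(\log N)$; see the survey \cite{Mon26}.

Alrabiah and Guruswami \cite{AG24} used the theorem of \cite{ABSZZ} to bound the dimension of locally correctable codes with an odd number of queries. For an even number of queries, the relevant graphs carry several colors on each edge. This led Lin \cite{Lin26} to the following setting.

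An \emph{$(\ell,\Delta)$-graph} is a finite simple graph $G$ whose edges have weights $w(e)\ge0$ and nonempty lists $L(e)$ of at most $\ell$ colors, such that
\[
\sum_{e\ni u,\ L(e)\ni c}w(e)\le\Delta\qquad\text{for every vertex $u$ and every color $c$.}
\]
Degrees are weighted, and $d(G)=2\sum_ew(e)/|V(G)|$ is the average degree. A cycle, walk or set of edges is \emph{rainbow} if its lists are pairwise disjoint. The main theorem of \cite{Lin26} says that, for large $N$, an $N$-vertex $(\ell,\Delta)$-graph has a rainbow cycle as soon as
\begin{equation}\label{eq:lin}
d(G)\ge13\Delta\ell2^\ell\log N\log\log N.
\end{equation}
This is nearly linear in $\log N$ only when $\ell=o(\log\log N)$. Homomorphism counting handles long lists, and even arbitrary locally bounded conflicts between edges \cite{Jan20}. However, the best bound obtained that way is of order $\log^2N$, already for $\ell=1$ \cite{JS22,KLLT22}. We show that a single bound can be both polynomial in $\ell$ and nearly linear in $\log N$.

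\subsection{Our results}

Throughout, $N\ge16$, $\Delta>0$, logarithms are natural unless a base is shown, and $C$ is a sufficiently large absolute constant. The list size $\ell$ may depend on $N$.

\begin{theorem}\label{thm:main}
Every $N$-vertex $(\ell,\Delta)$-graph $G$ with
\[
d(G)\ge C\Delta\,\ell^4\log N\log\log N\cdot\log^2(\ell\log N)
\]
contains a rainbow cycle.
\end{theorem}

For large $N$, this is stronger than \eqref{eq:lin} once $\ell\ge3\log_2\log\log N$. For shorter lists we have a more modest gain.

\begin{theorem}\label{thm:short}
Every $N$-vertex $(\ell,\Delta)$-graph $G$ with $d(G)\ge C\Delta2^\ell\log N\log\log N$ contains a rainbow cycle.
\end{theorem}

Together, the two theorems replace the factor $\ell2^\ell$ in \eqref{eq:lin} by $O(\min\{2^\ell,\ell^4\log^2(\ell\log N)\})$. The dependence on $\ell$ has to be at least linear.

\begin{proposition}\label{prop:lower}
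If $N\ge\ell^4$, then some $N$-vertex $(\ell,\Delta)$-graph $G$ with $d(G)\ge\frac1{24}\Delta\ell\log N$ has no rainbow cycle.
\end{proposition}

Hence the average degree that forces a rainbow cycle is $\Delta(\log N)^{1+o(1)}$ if and only if $\ell=(\log N)^{o(1)}$. For bounded $\ell$ our results affect only the constant in \eqref{eq:lin}. In particular, we do not remove the $\log\log N$ factor of \cite{ABSZZ}, and we do not improve the coding bounds of \cite{Lin26}, which use $\ell=2$.

\subsection{Technical Overview}

\paragraph{The source of the exponential factor.}
The proofs in \cite{ABSZZ,Lin26} keep each color with probability $\eta$ and study the set reached from a fixed vertex by rainbow walks in the kept colors. An edge can be used only if its whole list is kept, which has probability $\eta^\ell$. To certify that a walk has not already used that list, the analysis asks for the whole list to be discarded, which has probability $(1-\eta)^\ell$. One of these two numbers is at most $2^{-\ell}$. We avoid sampling colors in the main argument.

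\paragraph{A trace that detects rainbow cycles.}
We first reweight the graph so that its random walk satisfies a log-Sobolev inequality. This is an analogue of the passage to a sublinear expander in \cite{ABSZZ,Lin26}; random walks were used for rainbow problems earlier in \cite{JLMY21}. Write the Laplacian of the walk as $\cL=\sum_e\cL_e$. Expand $\exp(-T\cL)$ into words in the $\cL_e$, delete every word that repeats a color, and call the result $M$. If there is no rainbow cycle, the diagonal of $M$ can be computed explicitly and $\tr M$ is tiny. We will show that $\tr M$ is nevertheless close to $\tr\exp(-T\cL)\ge1$.

\paragraph{Our approach.}
By inclusion--exclusion, $M$ is a sum of heat evolutions interrupted by $j=0,1,2,\dots$ marked edges. The main task is to bound the $j$th term by $c^j$ in operator norm, for a small constant $c$. We use a weighted $L^2$ estimate, in the spirit of Davies' method \cite{Dav87}. The state is a vertex together with the lists of those later marked edges that are still waiting for a conflict. Its weight is roughly the probability that the walk will meet these lists, raised to the power $r/(r+1)$, where $2^r$ bounds the number of lists. Taking a power below one is a device familiar from weighted norm inequalities \cite{CR80}. Here it makes the loss polynomial in $r$.

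A single edge can conflict with many later edges, and for this reason the estimate is lopsided. It gains a large factor at marks that block later edges, but loses a polynomial factor at marks that are only tested against earlier ones. Reversing time exchanges the two roles. We therefore estimate each term in the direction in which the gains outnumber the losses.

Finally, we pass from operator norms to traces. We cut $[0,T]$ into at most $r$ equal intervals and choose one with at most $j/r$ marks. On that interval we can afford to sum over all lists, and the log-Sobolev inequality bounds the trace norm.

\section{A Short Proof of Theorem \ref{thm:short}}

Dividing all weights by $\Delta$, we assume that $\Delta=1$ in the proofs of both theorems. Both use the next lemma, which is proved in Section~\ref{sec:chain}. We write $\Ent_\pi(g)=\E_\pi[g\log g]-\E_\pi g\log\E_\pi g$.

\begin{lemma}\label{lem:chain}
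Let $G$ be an $N$-vertex $(\ell,1)$-graph with no rainbow cycle. Let $1\le d\le d(G)$ and $K=d/(64\log(2N))$. Then there is a graph $H=(\Omega,E)$ on at most $2N$ vertices, with nonempty lists of size at most $\ell$ drawn from $\lceil8\ell^2d\rceil$ colors, that has no rainbow cycle. Moreover, there are a positive probability measure $\pi$ on $\Omega$ and numbers $a_e\ge0$ such that, with $q_u(e)=a_e/\pi_u$ for $u\in e$:
\begin{enumerate}
\item[(i)] $\sum_{e\ni u,\,L(e)\ni c}q_u(e)\le1$ for all vertices $u$ and colors $c$;
\item[(ii)] $d/64\le\sum_{e\ni u}q_u(e)\le d$ for all $u$;
\item[(iii)] $\log(1/\pi_u)\le d/K$ for all $u$;
\item[(iv)] $K\Ent_\pi(f^2)\le\sum_{e=uv}a_e(f(u)-f(v))^2$ for all $f:\Omega\to\mathbb R$.
\end{enumerate}
\end{lemma}

The following proof is the Russo--Margulis argument of \cite{Lin26}. The saving of $\ell$ comes from the edge-connectivity of the $\ell$-cube.

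\begin{proof}[Proof of Theorem \ref{thm:short}]
Suppose that $G$ has no rainbow cycle, and apply Lemma~\ref{lem:chain} with $d=d(G)$. Pad each list of $H$ to size exactly $\ell$ with colors used nowhere else. This preserves (i). By (ii) we have $|\Omega|\ge2$, so we may fix $x$ with $\pi_x\le\frac12$.

For a set $S$ of colors, let $U(S)$ be the set of endpoints of rainbow walks from $x$ whose lists lie in $S$, and put $\rho^S=\one_{U(S)}/\pi(U(S))$. Let $S$ contain each color independently with probability $\eta\in[\frac12-\frac1{2\ell},\frac12]$, and set $\phi(\eta)=-\E\log\pi(U(S))$. Applying (iv) to $\one_{U(S)}$ gives
\[
K\phi(\eta)\le\sum_{e=uv}a_e\,\E|\rho^S(u)-\rho^S(v)|.
\]

Fix $e=uv$ and condition on $S\setminus L(e)$. The possible sets $S$ form an $\ell$-cube. Let $\osc(u)$ be the difference between the largest and smallest values of $\rho^S(u)$ on this cube. Either neither of $u,v$ lies in $U(S\setminus L(e))$, or both lie in $U(S\cup L(e))$. So $\rho(u)=\rho(v)$ at some point of the cube, and $|\rho^S(u)-\rho^S(v)|\le\osc(u)+\osc(v)$ at every point. Any two points of the cube are joined by $\ell$ edge-disjoint paths, and each configuration of $\ell-1$ coordinates has probability at least $\eta^{\ell-1}\ge2^{1-\ell}/3$. Thus
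\[
\E\osc(u)\le\frac{3\cdot2^{\ell-1}}{\ell}\sum_{c\in L(e)}\E|\rho^{S\cup c}(u)-\rho^{S\setminus c}(u)|.
\]
We also have
\[
\|\rho^{S\cup c}-\rho^{S\setminus c}\|_{L^1(\pi)}
=2\Big(1-\frac{\pi(U(S\setminus c))}{\pi(U(S\cup c))}\Big)
\le2\log\frac{\pi(U(S\cup c))}{\pi(U(S\setminus c))}.
\]
Summing over edges with (i) and using Fact~\ref{fact:russo}, we get $K\phi\le-(3\cdot2^\ell/\ell)\phi'$. Since $\phi\le d/K$ by (iii), it follows that $\phi(\frac12)\le(d/K)\exp(-K/(6\cdot2^\ell))$.

A nontrivial closed rainbow walk has distinct edges, so it contains a rainbow cycle. Hence $U(S)\cap U(S^c)=\{x\}$, and $\pi(U(S))\pi(U(S^c))\le(3/4)^2$. At $\eta=\frac12$ the sets $S$ and $S^c$ have the same law, so $\phi(\frac12)\ge\log\frac43\ge\frac14$. Therefore $K\le6\cdot2^\ell\log(256\log(2N))$, which is false when $C$ is large.
\end{proof}

\section{Preliminaries}

\begin{fact}[Russo--Margulis formula, see {\cite[Section 2.4]{Gri99}}]\label{fact:russo}
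Let $S$ contain each element of a finite set independently with probability $\eta$. Then every real function $g$ satisfies $\frac{d}{d\eta}\E g(S)=\sum_c\E[g(S\cup c)-g(S\setminus c)]$.
\end{fact}

\subsection{Laplacians and heat kernels}

Let $H,\pi,a_e,d,K$ be as in Lemma~\ref{lem:chain}. Operators act on the complex space $L^2(\pi)$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{S_p}$ for the Schatten norms. Orient each edge $e=uv$ arbitrarily and put $\nabla_ef=f(u)-f(v)$.

\begin{definition}
For an edge $e$ with ends $u,v$ in either order, let $(\cL_ef)(u)=q_u(e)(f(u)-f(v))$, and let $\cL_ef$ vanish outside $e$. Let $\cY$ be the set of lists of $H$. For $y\in\cY$ and $t\ge0$, put
\[
\cL_y=\sum_{e:\,L(e)=y}\cL_e,\qquad\cL=\sum_{y\in\cY}\cL_y,\qquad P_t=\exp(-t\cL).
\]
\end{definition}

We have $\langle g,\cL_ef\rangle=a_e\overline{\nabla_eg}\,\nabla_ef$. So these operators are positive semidefinite, and $\|\cL_y\|\le2$ by (i). Since $P_t\one=\one$, we have $\tr P_t\ge1$.

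\begin{fact}[Hypercontractivity {\cite{Gro75}, \cite[Theorem 3.5]{DS96}}]\label{fact:hyper}
Inequality (iv) implies $\|P_t\|_{2\to s}\le1$ whenever $2\le s\le1+\exp(4Kt)$.
\end{fact}

\begin{definition}
For $\by=(y_1,\dots,y_j)\in\cY^j$, let
\[
D_t(\by)=\int_{0<t_1<\dots<t_j<t}P_{t-t_j}\cL_{y_j}P_{t_j-t_{j-1}}\cdots\cL_{y_1}P_{t_1}\,dt_1\cdots dt_j.
\]
For the empty sequence this means $P_t$.
\end{definition}

\begin{lemma}\label{lem:tracenorm}
If $\tau\ge K^{-1}\log(d/K)$, then $\|D_\tau(\by)\|_{S_1}\le2(2\tau)^j$ for all $j\ge0$ and $\by\in\cY^j$.
\end{lemma}

\begin{proof}
Let $s=(d/K)^2$, let $s'$ be its conjugate exponent, and put $g_x=\one_x/\pi_x$. By Fact~\ref{fact:hyper} and duality, $\|P_{\tau/2}g_x\|_2\le\|g_x\|_{s'}=\pi_x^{-1/s}$. So (iii) gives
\[
\tr P_\tau=\sum_x\pi_x\|P_{\tau/2}g_x\|_2^2\le\exp(2K/d)\le2.
\]
For $0<t\le\tau$ we have $\|P_t\|_{S_{\tau/t}}=(\tr P_\tau)^{t/\tau}$. By H\"older's inequality for Schatten norms, the integrand of $D_\tau(\by)$ has trace norm at most $2^j\tr P_\tau$. The domain of integration has volume at most $\tau^j$.
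\end{proof}

\subsection{Conflicts and parameters}

Two lists \emph{conflict}, written $y\sim y'$, if they intersect. In particular $y\sim y$. A set $J$ of indices of a sequence $\by$ is \emph{independent} if $y_i\not\sim y_{i'}$ for all distinct $i,i'\in J$. For $X\subseteq\cY$, we write $y\sim X$ if $y$ conflicts with some member of $X$, and we put
\[
X+y=X\cup\{y\},\qquad X-y=X\setminus\{y\},\qquad X_y=\{x\in X:x\not\sim y\}.
\]
By (i), every vertex $u$ satisfies
\begin{equation}\label{eq:load}
\sum_{e\ni u,\ L(e)\sim X}q_u(e)\le\ell|X|,\qquad\sum_{e\ni u,\ L(e)\in X}q_u(e)\le|X|.
\end{equation}
We fix the parameters
\begin{equation}\label{eq:param}
r=\big\lceil\ell\log_2\lceil8\ell^2d\rceil\big\rceil,\quad Z=2^{16},\quad B=\frac1{128\sqrt{r\ell}},\quad A=\frac{Z^2}{B},\quad T=\frac1{1000A^2\ell}.
\end{equation}
Then $|\cY|\le2^r$, $r\ge3\ell$, $A\ge128Z\ell$, and $1/T=\Theta(r\ell^2)$.

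\section{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:lower}}

\begin{mainagain}
Every $N$-vertex $(\ell,\Delta)$-graph $G$ with $d(G)\ge C\Delta\ell^4\log N\log\log N\cdot\log^2(\ell\log N)$ contains a rainbow cycle.
\end{mainagain}

The proof compares two bounds on the trace of the operator
\[
M=\sum_{n\ge0}\frac{(-T)^n}{n!}\sum_{\substack{y_1,\dots,y_n\in\cY\\\text{pairwise disjoint}}}\cL_{y_n}\cdots\cL_{y_1}.
\]
Both are proved in Section~\ref{sec:trace}. Only the first uses that $H$ has no rainbow cycle.

\begin{lemma}\label{lem:upper}
We have $\tr M\le2N\exp(-Td/64)$.
\end{lemma}

\begin{lemma}\label{lem:lower}
If $KT\ge r\log(d/K)$, then $\tr M\ge\frac12$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Delta=1$ and suppose that $G$ has no rainbow cycle. Apply Lemma~\ref{lem:chain} with $d=C\ell^4\log N\log\log N\cdot\log^2(\ell\log N)$. Then $r=O(\ell\log C\cdot\log(\ell\log N))$ and $\log(d/K)=O(\log\log N)$. Hence
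\[
\frac{KT}{r\log(d/K)}=\Omega\Big(\frac{d}{r^2\ell^2\log N\log\log N}\Big)=\Omega\Big(\frac{C}{\log^2C}\Big),
\]
which exceeds $1$ for large $C$. In particular $KT\ge2$. The two lemmas now give $\frac12\le\tr M\le(2N)^{1-KT}\le\frac1{2N}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We blow up the hypercube example of \cite{KMSV07}. For $\ell\ge3$, choose a prime $q$ with $\ell/3\le q\le\ell-1$, and let $k=\lfloor\log_2(N/q^2)\rfloor\ge\frac14\log_2N$. Take the vertex set $\{0,1\}^k\times\mathbb F_q^2$. Join $(x,z)$ to $(x',z')$ whenever $x$ and $x'$ differ in exactly one coordinate $i$. This edge has weight $\Delta/q$, and its list consists of the $q+1$ pairs $(i,\Lambda)$ where $\Lambda$ is an affine line through $z+z'$.

Each color lies on $q$ edges at each vertex, so this is an $(\ell,\Delta)$-graph. It is regular of degree $\Delta qk$. Every cycle has two edges with the same coordinate $i$, and their lists intersect because any two points lie on a common line. The graph has more than $N/2$ vertices. After adding isolated vertices to reach $N$, its average degree is at least $\Delta qk/2\ge\frac1{24}\Delta\ell\log N$. For $\ell\le2$, use the hypercube itself, colored by coordinate, and the same count with $q=1$.
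\end{proof}

\subsection{Proof of Lemma \ref{lem:chain}}\label{sec:chain}

\begin{proof}
\emph{Bounding the degrees.} Scale the weights down so that $d(G)=d$. We split vertices as in \cite{KLLT22}. Each weight is at most $1\le d$, so the edges at a vertex $u$ can be divided greedily into at most $\deg(u)/d+1$ groups of weight at most $2d$. Give each group its own copy of $u$. The new graph has at most $2N$ vertices. A rainbow cycle in it would give a closed rainbow walk in $G$, so it has none.

\emph{Bounding the number of colors.} Map the colors to $[\lceil8\ell^2d\rceil]$ by a uniformly random function $\varphi$. Call $(u,c)$ \emph{bad} if the edges at $u$ having a color $c'\ne c$ with $\varphi(c')=\varphi(c)$ have total weight more than $1$. By Markov's inequality this has probability at most $2d\ell/(8\ell^2d)=1/(4\ell)$. Delete each edge $e$ for which some $(u,c)$ with $u\in e$ and $c\in L(e)$ is bad. Each edge survives with probability at least $\frac12$, so for some $\varphi$ at least half of the weight survives. Replace each list by its image under $\varphi$. This creates no rainbow cycle, and each new color has weight at most $2$ at each vertex. Halving the weights gives an $(\ell,1)$-graph $G'$ with maximum degree at most $d$ and average degree at least $d/8$. We write $w$ for its weights.

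\emph{Choosing the measure.} Let $h(s,t)=st/(s+t)$, with $h(0,0)=0$. For a nonzero measure $\mu$ on $V(G')$ of total mass $|\mu|$, define
\[
\Phi(\mu)=\sum_{e=uv}w(e)h(\mu_u,\mu_v)+K\sum_u\mu_u\log\frac{\mu_u}{|\mu|}.
\]
Let $\pi$ maximize $\Phi$ over probability measures, and let $\Phi^*=\Phi(\pi)$. The uniform measure shows that $\Phi^*\ge d/32-K\log(2N)=d/64$. Let $H$ be the subgraph induced by the support $\Omega$ of $\pi$, and put $a_e=w(e)h(\pi_u,\pi_v)$. Then $q_u(e)=w(e)\pi_v/(\pi_u+\pi_v)$; these are the rates of Barker's chain \cite{Bar65}. As $q_u(e)\le w(e)$, we obtain (i) and the upper bound in (ii).

By homogeneity, $\Phi(\mu)\le\Phi^*|\mu|$ for all $\mu$, with equality at $\pi$. Differentiating with respect to $\mu_u$ for $u\in\Omega$ gives
\begin{equation}\label{eq:EL}
\sum_{v:\,uv\in E}w(uv)\Big(\frac{\pi_v}{\pi_u+\pi_v}\Big)^2=\Phi^*+K\log\frac1{\pi_u}.
\end{equation}
The left side is at most $\sum_{e\ni u}q_u(e)\le d$. This proves (iii) and the lower bound in (ii).

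It suffices to prove (iv) for positive $f$, by continuity and by passing to $|f|$. Take $\mu=f^2\pi$. Multiply \eqref{eq:EL} by $\mu_u$, sum over $u$, and combine the result with $\Phi(\mu)\le\Phi^*|\mu|$. This yields
\[
K\Ent_\pi(f^2)\le\sum_{e=uv}w(e)\Big(\frac{\mu_u\pi_v^2+\mu_v\pi_u^2}{(\pi_u+\pi_v)^2}-h(\mu_u,\mu_v)\Big).
\]
With $s=\pi_u/(\pi_u+\pi_v)$, the term for $e$ equals
\[
a_e\,\frac{s(1-s)\big(f(u)^2-f(v)^2\big)^2}{sf(u)^2+(1-s)f(v)^2}.
\]
By Cauchy--Schwarz, $s(1-s)(f(u)+f(v))^2\le sf(u)^2+(1-s)f(v)^2$. So this term is at most $a_e(f(u)-f(v))^2$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:upper} and \ref{lem:lower}}\label{sec:trace}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Let $e_1,\dots,e_n$ have pairwise disjoint lists. The $(x,x)$ entry of $\cL_{e_n}\cdots\cL_{e_1}$ is a sum over closed walks from $x$ that traverse a subsequence of these edges. Such a walk is rainbow, so it must be trivial. Hence the entry is $\prod_iq_x(e_i)$ if every $e_i$ contains $x$, and it is $0$ otherwise. Put $z_e=Tq_x(e)$, and for a set $S$ of edges at $x$ let
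\[
\Xi(S)=\sum_{J\subseteq S\text{ rainbow}}\ \prod_{e\in J}(-z_e).
\]
Then $M(x,x)=\Xi(\{e:e\ni x\})$.

We bound $\Xi$ by the usual induction for the independence polynomial \cite{She85,SS05}. We claim that $\Xi(S)>0$ and
\[
1-2z_e\le\frac{\Xi(S)}{\Xi(S\setminus e)}\le1-z_e\qquad(e\in S).
\]
Let $S'$ consist of the edges of $S$ whose lists are disjoint from $L(e)$. Then $\Xi(S)=\Xi(S\setminus e)-z_e\Xi(S')$. By \eqref{eq:load}, the values $z_{e'}$ with $e'\in S\setminus S'$ sum to at most $\ell T\le\frac14$. Removing these edges one at a time, the induction hypothesis gives $\frac12\le\Xi(S\setminus e)/\Xi(S')\le1$, and the claim follows. Thus $M(x,x)\le\prod_{e\ni x}(1-z_e)\le\exp(-Td/64)$ by (ii). Now sum over $x$.
\end{proof}

For the lower bound we expand $M$ around the heat kernel. Given $F\subseteq\cY$ and $\by\in\cY^j$, let
\[
\omega^F(\by)=\sum_{\substack{J\subseteq[j]\text{ independent}\\y_i\not\sim F\text{ for all }i\in J}}(-1)^{|J|}.
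\]
This is a symmetric function of $y_1,\dots,y_j$. Given $\tau>0$ and a vector $\bj=(j_1,\dots,j_k)$ of nonnegative integers with sum $|\bj|$, let
\[
M^F_{\bj}=\sum_{\by^1\in\cY^{j_1},\,\dots,\,\by^k\in\cY^{j_k}}\omega^F(\by^1,\dots,\by^k)\,D_\tau(\by^k)\cdots D_\tau(\by^1).
\]
We omit $F$ when it is empty. The following lemma is the heart of the paper. It is proved in Section~\ref{sec:operator}.

\begin{lemma}\label{lem:operator}
If $k\tau\le T$, then $\|M^F_{\bj}\|\le2^{|F|}(3/Z)^{|\bj|}$ for all $F$ and $\bj$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Put $M^{(j)}=\sum_{\by\in\cY^j}\omega(\by)D_T(\by)$. We first check that $M=\sum_{j\ge0}M^{(j)}$. Expand each $P_t$ as a power series and integrate; all the series converge absolutely. The word $\cL_{y_n}\cdots\cL_{y_1}$ then has coefficient
\[
\frac{T^n}{n!}\sum_{I\subseteq[n]}(-1)^{n-|I|}\omega\big((y_i)_{i\in I}\big)
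=\frac{T^n}{n!}\sum_{J\text{ independent}}(-1)^{|J|}\sum_{J\subseteq I\subseteq[n]}(-1)^{n-|I|}.
\]
The inner sum vanishes unless $J=[n]$, so this is the coefficient of the same word in $M$.

We have $\tr M^{(0)}=\tr P_T\ge1$. Now fix $j\ge1$, and let $k=\min(j+1,r)\ge2$ and $\tau=T/k$. By hypothesis, Lemma~\ref{lem:tracenorm} applies to $\tau$. Cutting $[0,T]$ into $k$ equal intervals gives $M^{(j)}=\sum_{|\bj|=j}M_{\bj}$, a sum of $\binom{j+k-1}{j}\le4^j$ terms.

Each $\bj$ has an entry $m\le j/r$; when $k=j+1$ it has a zero entry. Since $\omega$ is symmetric, $\tr M_{\bj}$ is unchanged by cyclic shifts of $\bj$. So we may assume that $\bj=(\bj',m)$. In the definition of $\omega$, we sum first over the part of the independent set that lies in the last block. This gives
\[
M_{\bj}=\sum_{\bz\in\cY^m}\ \sum_{\substack{J\subseteq[m]\\\text{independent for }\bz}}(-1)^{|J|}\,D_\tau(\bz)\,M_{\bj'}^{\{z_i:\,i\in J\}}.
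\]
We apply Lemmas~\ref{lem:tracenorm} and~\ref{lem:operator}, and use $8\tau\le1$, $rm\le j$ and $m\le j/2$:
\[
|\tr M_{\bj}|\le2^{rm}\cdot2^m\cdot2(2\tau)^m\cdot2^m(3/Z)^{j-m}\le2\cdot2^j(3/Z)^{j/2}\le2\cdot64^{-j}.
\]
Hence $|\tr M^{(j)}|\le2\cdot16^{-j}$, and $\tr M\ge1-\frac2{15}$.
\end{proof}

\subsection{Time reversal: Proof of Lemma \ref{lem:operator}}\label{sec:operator}

We realize $M^F_{\bj}$ as a sum of Taylor coefficients of the solution of a linear system. The next lemma bounds that solution, and is proved in Section~\ref{sec:energy}.

\begin{lemma}\label{lem:energy}
Let $F\subseteq\cY$ and $T'\le T$. Let $\alpha,\beta,\gamma:[0,T']\to\mathbb C$ be piecewise constant, with $|\alpha|\le A$, $|\beta|\le B$ and $|\gamma|\le Z$. Let $\psi_t(X)\in L^2(\pi)$, for $X\subseteq\cY$, be the solution of
\begin{equation}\label{eq:system}
\partial_t\psi(X)=-\cL\psi(X)+\sum_{y\in\cY}\cL_y\,g_y(X)
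\end{equation}
with $\psi_0(\emptyset)=f$ and $\psi_0(X)=0$ for $X\ne\emptyset$, where
\begin{equation}\label{eq:g}
g_y(X)=\begin{cases}
\gamma\psi(X)&\text{if }y\sim F,\\
\alpha\psi(X)-\alpha\psi(X_y)+(\beta-\gamma)\psi(X+y)+\gamma\psi(X_y+y)&\text{if }y\not\sim F.
\end{cases}
\end{equation}
Then $\|\psi_{T'}(\emptyset)\|_2^2\le2^{|F|}\|f\|_2^2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:operator}]
Let $(\alpha,\beta,\gamma)$ take the value $(\alpha_h,\beta_h,\gamma_h)$ on the $h$th interval of length $\tau$, for $h\in[k]$. Consider lists $y_1,\dots,y_j$ placed at times $t_1<\dots<t_j$. Call a pair $J,J'\subseteq[j]$ \emph{admissible} if there are no $i\in J$ and $i'\in J'$ with $i<i'$ and $y_i\sim y_{i'}$. Thus indices in $J$ block later indices, and indices in $J'$ are tested against earlier ones. The \emph{value} of the pair is the product over $i\in[j]$ of the following factors, each evaluated at time $t_i$:
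\[
\begin{array}{c|cccc}
&i\notin J\cup J'&i\in J\setminus J'&i\in J'\setminus J&i\in J\cap J'\\\hline
y_i\not\sim F&\alpha+\beta-\gamma&\gamma-\alpha&\gamma-\beta&-\gamma\\
y_i\sim F&\gamma&0&0&0
\end{array}
\]
For $X\subseteq\cY$, let $\kappa_X(\by,\mathbf t)$ be the total value of the admissible pairs for which every member of $X$ conflicts with some $y_i$ with $i\in J$. Define
\[
\psi_t(X)=\sum_{j\ge0}\sum_{\by\in\cY^j}\int_{0<t_1<\dots<t_j<t}\kappa_X(\by,\mathbf t)\,P_{t-t_j}\cL_{y_j}\cdots\cL_{y_1}P_{t_1}f\,d\mathbf t.
\]
The simplex has volume $t^j/j!$, so this series converges locally uniformly in all parameters.

\emph{The functions $\psi_t(X)$ solve \eqref{eq:system}.} The initial conditions are clear. Differentiating in $t$ gives $-\cL\psi(X)$, together with a boundary term in which the last list $y$ is placed at time $t$. If the last index is in $J$, then only the members of $X_y$ still need an earlier conflict. If it is in $J'$, then we must subtract the pairs in which $y$ conflicts with an earlier $y_i$ with $i\in J$. So the four columns of the table are multiplied by
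\[
\psi(X),\qquad\psi(X_y),\qquad\psi(X)-\psi(X+y),\qquad\psi(X_y)-\psi(X_y+y),
\]
respectively. Adding them gives \eqref{eq:g}.

\emph{Taylor coefficients.} The operator $\Psi:f\mapsto\psi_{k\tau}(\emptyset)$ is an entire function of the $3k$ parameters. Let $\Psi_{\mathbf a,\mathbf b,\mathbf c}$ be its coefficient of $\prod_h\alpha_h^{a_h}\beta_h^{b_h}\gamma_h^{c_h}$. If $\alpha_h=\beta_h=\gamma_h=\zeta_h$ for all $h$, then only pairs with $J=J'$ contribute, and $\Psi=\sum_{\bj}M^F_{\bj}\prod_h\zeta_h^{j_h}$. Hence
\begin{equation}\label{eq:coeff}
M^F_{\bj}=\sum_{\mathbf a+\mathbf b+\mathbf c=\bj}\Psi_{\mathbf a,\mathbf b,\mathbf c}.
\end{equation}
This sum has $\prod_h\binom{j_h+2}{2}\le3^{|\bj|}$ terms. By Lemma~\ref{lem:energy} and Cauchy's estimate,
\[
\|\Psi_{\mathbf a,\mathbf b,\mathbf c}\|\le2^{|F|}A^{-|\mathbf a|}B^{-|\mathbf b|}Z^{-|\mathbf c|}.
\]
Since $AB=Z^2$ and $A\ge Z$, the right side is at most $2^{|F|}Z^{-|\bj|}$ whenever $|\mathbf a|\ge|\mathbf b|$.

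For the remaining terms we reverse time. The operators $P_t$ and $\cL_y$ are self-adjoint, so taking the adjoint reverses each word. Reversing the order of the indices and exchanging $J$ with $J'$ preserves admissibility, and it exchanges $\alpha$ with $\beta$ in the table. The entries of the table have real coefficients. Therefore
\[
\Psi_{\mathbf a,\mathbf b,\mathbf c}^*=\Psi_{\mathbf b^{\mathrm{rev}},\,\mathbf a^{\mathrm{rev}},\,\mathbf c^{\mathrm{rev}}},
\]
where $\mathrm{rev}$ reverses a vector. So the bound $2^{|F|}Z^{-|\bj|}$ also holds when $|\mathbf a|<|\mathbf b|$. The lemma now follows from \eqref{eq:coeff}.
\end{proof}

\subsection{The weighted estimate: Proof of Lemma \ref{lem:energy}}\label{sec:energy}

We first construct the weights. Write $\bigcup X$ for the set of colors that occur in the lists of $X$, and define
\[
\theta_y(X)=\begin{cases}1&\text{if }y\not\sim X,\\\frac12\big(1-\frac1{2\ell}\big)^{|y\cap\bigcup X|}&\text{if }y\sim X,\end{cases}
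\qquad
\lambda_y(X)=\begin{cases}\frac1{32\ell}&\text{if }y\not\sim X,\\\frac1{32\ell^2}&\text{if }y\sim X.\end{cases}
\]
Both are nonincreasing in $X$, and $\theta_y(X)\ge\frac14$. For a function $g$ on the subsets of $\cY$, let
\[
(\cR_yg)(X)=\theta_y(X)g(X)+\one[y\in X]\,\lambda_y(X-y)g(X-y).
\]
Put $p=1+1/r$. In every sum over edges $e$ below, $y$ stands for $L(e)$.

\begin{lemma}\label{lem:weights}
There are positive functions $V_t(u,X)$, for $t\in[0,T]$, $u\in\Omega$ and $X\subseteq\cY$, such that $V_t(u,\emptyset)=1$ and
\begin{equation}\label{eq:V}
-\partial_tV(u,\cdot)=\sum_{v:\,e=uv\in E}q_u(e)\big(\cR_yV(u,\cdot)+\cR_yV(v,\cdot)-2V(u,\cdot)\big).
\end{equation}
Moreover, for all $t$ and $u$, every $y\in\cY$, and every $X'\subseteq\cY$ with $y\not\sim X'$,
\begin{equation}\label{eq:star}
\sum_{X:\,X_y=X'}V_t(u,X)^{1/p}\le3\,V_t(u,X')^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
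Let $\cY_c$ be the set of lists containing the color $c$. Let $\cK$ be the closed convex cone of nonnegative functions $g$ such that, for every $X$ and every $c\notin\bigcup X$,
\[
\Sigma_cg(X):=\sum_{\emptyset\ne I\subseteq\cY_c}2^{|I|}g(X\cup I)\le\frac{g(X)}\ell.
\]

\emph{Each $\cR_y$ preserves $\cK$.} Fix $g\in\cK$ and $c\notin\bigcup X$. If $c\notin y$, then $y$ belongs to none of the sets $I$. By the monotonicity of $\theta_y$ and $\lambda_y$,
\[
\Sigma_c\cR_yg(X)\le\theta_y(X)\Sigma_cg(X)+\one[y\in X]\lambda_y(X-y)\Sigma_cg(X-y)\le\frac{\cR_yg(X)}\ell.
\]
If $c\in y$, then $y\notin X$, and every nonempty $I$ covers a new color of $y$. So $\theta_y(X)-\theta_y(X\cup I)$ is at least $\frac12$ when $y\not\sim X$, and at least $\frac1{8\ell}$ when $y\sim X$. In both cases it is at least $4\ell\lambda_y(X)$. The second summand of $\cR_yg(X\cup I)$ appears only when $y\in I$, so
\[
\Sigma_c\cR_yg(X)\le\big(\theta_y(X)-4\ell\lambda_y(X)\big)\frac{g(X)}\ell+2\lambda_y(X)\big(g(X)+\Sigma_cg(X)\big)
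\le\frac{\theta_y(X)g(X)}\ell=\frac{\cR_yg(X)}\ell.
\]

\emph{The solution stays in $\cK$.} Choose $\epsilon>0$ with $(1+2\epsilon)^{|\cY|}\le1+1/\ell$. Solve \eqref{eq:V} backward from $V_T(u,X)=\epsilon^{|X|}$, which lies in $\cK$ for every $u$. Write the right side of \eqref{eq:V} as $(\mathcal A-2d)V$. By (ii) and the previous step, the linear map $\mathcal A$ preserves $\cK^\Omega$. Therefore
\[
V_t=\exp(-2d(T-t))\sum_{n\ge0}\frac{(T-t)^n}{n!}\mathcal A^nV_T
\]
is positive and lies in $\cK^\Omega$. The component $X=\emptyset$ satisfies $\partial_tV=\cL V$ with terminal value $1$, so it is identically $1$.

\emph{Proof of \eqref{eq:star}.} Let $g=V_t(u,\cdot)$ and $y=\{c_1,\dots,c_s\}$. The sets $X$ in \eqref{eq:star} are the sets $X'\cup I$, where $I$ is any set of lists that conflict with $y$. Split $I$ into $I_1,\dots,I_s$, putting a list into $I_i$ if $i$ is the largest index for which it contains $c_i$. Then $I_i\subseteq\cY_{c_i}$, and $c_i$ occurs in no list of $X'\cup I_1\cup\dots\cup I_{i-1}$. Summing over $I_s,I_{s-1},\dots,I_1$ in turn gives
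\[
\sum_I2^{|I|}g(X'\cup I)\le(1+1/\ell)^sg(X')\le3g(X').
\]
Also $\sum_I2^{-r|I|}\le(1+2^{-r})^{|\cY|}\le3$. Since $r(1-1/p)=1/p$, H\"older's inequality gives
\[
\sum_Ig(X'\cup I)^{1/p}\le\Big(\sum_I2^{|I|}g(X'\cup I)\Big)^{1/p}\Big(\sum_I2^{-r|I|}\Big)^{1-1/p}\le3g(X')^{1/p}.\qedhere
\]
\end{proof}

The power $1/p$ is useful because of the following inequality. For $a,b>0$,
\begin{equation}\label{eq:sigma}
\sigma(a,b):=\frac1pa^{1-p}(b^p-a^p)-(b-a)\ge\frac{(b-a)^2}{2r(a+b)}.
\end{equation}
Indeed, Taylor's theorem gives $\sigma(a,b)=\frac1{2r}a^{1-p}\xi^{p-2}(b-a)^2$ for some $\xi$ between $a$ and $b$, and $a^{1-p}\xi^{p-2}\ge1/\max(a,b)$ because $1\le p\le2$.

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Put $n(X)=|X|+|F|$ and $W_t(u,X)=2^{-n(X)t/T}V_t(u,X)^{1/p}$. Write $\psi(u,X)$ for the value of $\psi(X)$ at $u$. We show that
\[
\cN(t)=\sum_X\sum_u\pi_uW(u,X)|\psi(u,X)|^2
\]
is nonincreasing. This proves the lemma, because $\cN(0)=\|f\|_2^2$ and $\cN(T')\ge2^{-|F|}\|\psi_{T'}(\emptyset)\|_2^2$.

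For $e=uv$, let $W_e(X)=W(u,X)+W(v,X)$ and $|\psi(X)|_e^2=|\psi(u,X)|^2+|\psi(v,X)|^2$. When $X$ is fixed we abbreviate $W_u=W(u,X)$ and $\psi_u=\psi(u,X)$. Define the nonnegative quantities
\begin{align*}
\cD_e(X)&=W_e(X)|\nabla_e\psi(X)|^2+\sigma(W_u,W_v)|\psi_u|^2+\sigma(W_v,W_u)|\psi_v|^2,\\
\cD&=\sum_e\sum_Xa_e\cD_e(X),\\
\cG&=\sum_e\sum_{X\not\ni y}a_e\lambda_y(X)W_e(X)|\psi(X+y)|_e^2,\\
\cS&=\sum_Xn(X)\sum_u\pi_uW(u,X)|\psi(u,X)|^2.
\end{align*}

The derivative of the weight is $\partial_tW=-\frac{\log2}Tn(X)W+\frac W{pV}\partial_tV$. By \eqref{eq:V},
\begin{align}
\partial_tV(u,X)=\sum_{v:\,e=uv\in E}q_u(e)\Big(&-\theta_y(X)\big(V(v,X)-V(u,X)\big)\label{eq:V1}\\
&+2\big(1-\theta_y(X)\big)V(u,X)\label{eq:V2}\\
&-\one[y\in X]\lambda_y(X-y)\big(V(u,X-y)+V(v,X-y)\big)\Big).\label{eq:V3}
\end{align}
If $y\not\sim X\cup F$, then $\theta_y(X)=1$ and $g_y(X)=\beta\psi(X+y)$. So, with $h_y(X)=g_y(X)-(1-\theta_y(X))\psi(X)$, equation \eqref{eq:system} reads
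\begin{equation}\label{eq:split}
\partial_t\psi(X)=-\sum_y\theta_y(X)\cL_y\psi(X)+\beta\sum_{y\not\sim X\cup F}\cL_y\psi(X+y)+\sum_{y\sim X\cup F}\cL_yh_y(X).
\end{equation}
The factor $2^{-n(X)t/T}$ contributes $-\frac{\log2}T\cS$ to $\cN'$. We bound the other contributions in four groups.

\medskip\noindent\textbf{Group 1: the term \eqref{eq:V1} and the first sum in \eqref{eq:split}.}
Fix $X$ and $e=uv$. We have the identities
\begin{align*}
\frac{W_u}{pV(u,X)}\big(V(v,X)-V(u,X)\big)&=\sigma(W_u,W_v)+W_v-W_u,\\
2\re\big(\overline{\nabla_e(W\psi)}\,\nabla_e\psi\big)&=W_e|\nabla_e\psi|^2+(W_u-W_v)\big(|\psi_u|^2-|\psi_v|^2\big).
\end{align*}
Use the first identity at both ends of $e$. The terms linear in $W_u-W_v$ cancel, and the pair $(X,e)$ contributes exactly $-a_e\theta_y(X)\cD_e(X)$. This group therefore contributes at most $-\frac14\cD$.

\medskip\noindent\textbf{Group 2: the terms \eqref{eq:V2} and \eqref{eq:V3}.}
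By \eqref{eq:load}, the term \eqref{eq:V2} contributes at most $2\ell\cS$. Since $\sigma\ge0$, we have $\frac1pa^{1-p}b^p\ge b-a$. Apply this with $a=V(u,X)^{1/p}$ and $b=V(u',X-y)^{1/p}$, where $y\in X$ and $u'\in\{u,v\}$. As $2^{-t/T}\ge\frac12$, we obtain
\[
\frac{W(u,X)}{pV(u,X)}V(u',X-y)\ge\frac12W(u',X-y)-W(u,X).
\]
Using $\lambda_y\le1$ and \eqref{eq:load}, we see that \eqref{eq:V3} contributes at most $-\frac12\cG+2\cS$.

\medskip\noindent\textbf{Group 3: the second sum in \eqref{eq:split}.}
We have $\nabla_e(W\psi)=W_v\nabla_e\psi+(W_u-W_v)\psi_u$. So \eqref{eq:sigma} gives
\[
|\nabla_e(W(X)\psi(X))|^2\le4r\,W_e(X)\cD_e(X).
\]
For the pairs $(X,e)$ in this group, $y\notin X$ and $\lambda_y(X)=1/(32\ell)$. Also $|\nabla_e\psi(X+y)|^2\le2|\psi(X+y)|_e^2$. By Cauchy--Schwarz, the contribution is at most
\[
2B\sum_{X,e:\,y\not\sim X\cup F}a_e|\nabla_e(W(X)\psi(X))|\,|\nabla_e\psi(X+y)|\le2B\sqrt{4r\cD}\sqrt{64\ell\cG}\le\frac{\cD+\cG}8.
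\]

\medskip\noindent\textbf{Group 4: the third sum in \eqref{eq:split}.}
By Cauchy--Schwarz and \eqref{eq:load}, the contribution is at most
\[
2\sum_X\sum_u\sum_{e\ni u:\,y\sim X\cup F}a_eW(u,X)|\psi(u,X)|\,|\nabla_eh_y(X)|\le2\sqrt{\ell\cS\cH},
\]
where $\cH=\sum_e\sum_Xa_eW_e(X)|\nabla_eh_y(X)|^2$. If $y\in X$, then $\psi(X+y)=\psi(X)$. Since $A+2Z+1\le4A$, formula \eqref{eq:g} gives in all cases
\[
|\nabla_eh_y(X)|\le4A|\nabla_e\psi(X)|+A|\nabla_e\psi(X_y)|+2Z\one[y\notin X]\,|\nabla_e\psi(X+y)|+Z|\nabla_e\psi(X_y+y)|.
\]
Square this, multiply by $a_eW_e(X)$, and sum. The second and fourth terms depend on $X$ only through $X'=X_y$, and \eqref{eq:star} implies that $\sum_{X:\,X_y=X'}W_e(X)\le3W_e(X')$. Using $\lambda_y\ge1/(32\ell^2)$ and $A\ge128Z\ell$, we get
\[
\cH\le4\big((16+3)A^2\cD+(8+6)Z^2\cdot32\ell^2\cG\big)\le76A^2(\cD+\cG).
\]
So this group contributes at most $\frac18(\cD+\cG)+608A^2\ell\cS$.

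\medskip
Adding all the contributions,
\[
\cN'\le-\frac\cD4-\frac\cG2+\frac{\cD+\cG}4+\Big(2\ell+2+608A^2\ell-\frac{\log2}T\Big)\cS\le0,
\]
because $(\log2)/T\ge693A^2\ell$ by \eqref{eq:param}.
\end{proof}

\section{AI Statement}
The results and the text of this paper were produced by an AI system. The proofs have not been refereed or formally verified.

\end{document}
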